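\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\ex}{Ex}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\backslash}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Matroids with no $U_{2,5}$- or $U_{3,5}$-minor]
{The highly connected matroids with no $U_{2,5}$- or $U_{3,5}$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excluded minors for ternary matroids are $U_{2,5}$, $U_{3,5}$, $F_7$, and $F_7^*$. We determine the highly connected matroids that arise when only the first two are excluded. Each of them is obtained from a binary matroid by relaxing circuit-hyperplanes, or becomes ternary when some of its own circuit-hyperplanes are relaxed. Graphs on the torus show that the statement fails for $4$-connected matroids.
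\end{abstract}

\maketitle

\section{Introduction}

We write $\ex(\mathcal{E})$ for the class obtained by excluding the matroids in $\mathcal{E}$ as minors. Bixby \cite{Bix79} and Seymour \cite{Sey79} proved that $\ex(\{U_{2,5},U_{3,5},F_7,F_7^*\})$ is the class of ternary matroids. Hall, Mayhew, and Van Zwam \cite{HMZ} asked what happens when part of such a list is dropped. They showed that dropping $F_7$ admits only one new $3$-connected matroid, $F_7$ itself, while dropping both $F_7$ and $F_7^*$ admits infinitely many. They left the structure of the infinite families open. This article concerns the family just mentioned, that is, the class
\[\cM:=\ex(\{U_{2,5},U_{3,5}\}).\]

This class contains all binary and all ternary matroids. Semple and Whittle \cite{SW96} proved that no other $3$-connected member is representable over any field, and Baker and Lorscheid \cite{BL} described the representations of members of $\cM$ over arbitrary pastures. Mayhew, Oporowski, Oxley, and Whittle found the minimal members that are neither binary nor ternary. Below, a prime denotes the relaxation of one circuit-hyperplane.

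\begin{theorem}[{\cite[Theorem 1.1]{MOOW}}]\label{thm:moow}
The excluded minors for the class of matroids that are binary or ternary are $U_{2,5}$, $U_{3,5}$, $U_{2,4}\oplus F_7$, $U_{2,4}\oplus F_7^*$, $U_{2,4}\oplus_2F_7$, $U_{2,4}\oplus_2F_7^*$, $\AG(3,2)'$, and $T_{12}'$.
\end{theorem}

These results do not say how to construct the non-representable members of $\cM$. Our main theorem does so, exactly, for those that are highly connected. Throughout, we require a $k$-connected matroid to have at least $2k$ elements, so that its girth and cogirth are at least $k$.

\begin{theorem}\label{thm:main}
There is an integer $k$ such that a $k$-connected matroid $M$ has no $U_{2,5}$- or $U_{3,5}$-minor if and only if either
\begin{enumerate}[\rm (i)]
\item $M$ is obtained from a binary matroid by relaxing a set of circuit-hyperplanes, or
\item a ternary matroid is obtained from $M$ by relaxing a set of circuit-hyperplanes.
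\end{enumerate}
\end{theorem}

The sets may be empty. Relaxations of binary matroids are the familiar source of non-representable members of $\cM$, but they do not suffice. Nor can the connectivity hypothesis be weakened to $4$-connectivity.

\begin{prop}\label{prop:second}
For every $k$, some $k$-connected non-ternary member of $\cM$ satisfies {\rm(ii)} but not {\rm(i)}.
\end{prop}

\begin{prop}\label{prop:torus}
Infinitely many $4$-connected members of $\cM$ satisfy neither {\rm(i)} nor {\rm(ii)}.
\end{prop}

Say that $N$ is a \emph{loose} minor of $M$ if $M$ has a minor isomorphic to $N\oplus U_{0,1}$ or $N\oplus U_{1,1}$. Most of our work goes into the following dichotomy.

\begin{theorem}\label{thm:loose}
There is an integer $k$ such that, for every $k$-connected $M\in\cM$, either all loose minors of $M$ are binary, or all loose minors of $M$ are ternary.
\end{theorem}

Geelen, Gerards, and Whittle \cite[Section 9]{GGW} proposed an approximate description of the highly connected matroids that omit a uniform minor. We use neither this nor their structure theorem for representable matroids. Oxley and Taylor \cite{OT} characterized the matroids that are binary or are obtained from a binary matroid by one relaxation; Lemma~\ref{lem:binary} is related to their work. Other borrowed ideas are credited where they appear.

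Terminology follows Oxley \cite{Oxl11}. We write $\lambda(S)=r(S)+r(E-S)-r(M)$ and $\sqcap(S,T)=r(S)+r(T)-r(S\cup T)$. For disjoint sets, $\kappa(S,T)$ is the minimum of $\lambda(Z)$ over $S\subseteq Z\subseteq E-T$. The number of points that meet a set $W$ is $\varepsilon(W)$. We use these facts freely.
\begin{enumerate}[(P1)]
\item A rank-$r$ matroid with no $U_{2,5}$-minor has at most $(3^r-1)/2$ points (Kung \cite{Kun93}).
\item A member of $\cM$ of rank at most three is ternary or simplifies to $F_7$. Indeed, an eighth point added to $F_7$ lies on at most one of the seven lines, so contracting it leaves at least five points.
\item $|S|-\lambda(S)$ is the sum of the nullities of $S$ in $M$ and in $M^*$.
\item If $M'$ is a minor of $M$ and $\lambda_{M'}(B)=\lambda_M(B)$, then $M'|B=M|B$ and $M'.B=M.B$. Hence $\lambda_{M'}$ and $\lambda_M$ agree on subsets of $B$.
\item If $e\notin S\cup T$, then $\kappa(S,T)$ is unchanged in $M\del e$ or in $M/e$ (Tutte's Linking Theorem, see \cite[Section 8.5]{Oxl11}).
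\end{enumerate}

Section~\ref{sec:span} treats members of $\cM$ with a spanning clique. In Section~\ref{sec:reroute} we use a clique restriction to change the way in which a given minor is obtained. Sections~\ref{sec:bigger} and~\ref{sec:link} produce such cliques, and Section~\ref{sec:combine} applies these tools to two minors at once. The circuit-hyperplanes of Theorem~\ref{thm:main} are found in Section~\ref{sec:locate}. Section~\ref{sec:families} contains the examples, and Section~\ref{sec:final} completes the proofs.

\section{Spanning cliques}\label{sec:span}

A \emph{clique} is a matroid $M(K_n)$, with its elements labeled by edges, and a \emph{coclique} is its dual. We often identify a clique with its ground set. Suppose that a binary or ternary matroid has a spanning clique with vertex set $V$. It then has a \emph{standard} representation by vectors in $\F^V$ with coordinate sum zero, in which each edge is the difference of the unit vectors of its ends. We write $v(S)$ for the sum of the coordinates of $v$ in $S$.

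\begin{theorem}\label{thm:span}
If $M\in\cM$ has a spanning clique restriction, then $M$ is binary or ternary.
\end{theorem}

\begin{proof}
Let $K$ be the clique and $V$ its vertex set. By (P2) we may assume that $|V|\ge4$. Fix an element $e$. Call $S\subseteq V$ \emph{null} if $e$ is spanned by the edges that do not join $S$ to $V-S$. A vector $v\in\F^V$ \emph{represents} $e$ if the null sets are exactly those with $v(S)=0$.

Given a partition of $V$, we may contract all edges inside its parts. If there are three parts and two are null, then $e$ becomes a loop, so the third is null. Consequently, adding a disjoint null set to $S$ does not affect whether $S$ is null. If there are at most four parts, then (P2) leaves two possibilities. Either the null unions of parts are described by a vector over $\GF(3)$, or there are four non-null parts and the union of any two is null. In the second case we call the partition \emph{Fano}.

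\begin{claim}
If $e$ has no Fano partition, then $e$ is represented over $\GF(3)$.
\end{claim}

\begin{proof}
Call two non-null vertices \emph{opposite} if they form a null set. Apply the remarks above to three non-null vertices and the rest of $V$. They show that not being opposite is an equivalence relation with at most two classes, and that any three vertices of one class form a null set. Let $v$ be $1$ on one class, $-1$ on the other, and $0$ on null vertices. From any set $S$ we can remove null vertices, opposite pairs, and equivalent triples until at most two equivalent vertices remain. This changes neither $v(S)$ nor whether $S$ is null, so $v$ represents $e$.
\end{proof}

\begin{claim}
If $e$ has a Fano partition $(P_1,\dots,P_4)$, then $e$ is represented over $\GF(2)$, by a vector whose support has size at least four.
\end{claim}

\begin{proof}
Suppose $P_1$ is the disjoint union of non-null sets $T$ and $T'$. As $P_2\cup P_3$ is null, $T\cup P_2\cup P_3$ is non-null, and so is its complement $T'\cup P_4$. Likewise $T'\cup P_3$ and $T\cup P_2$ are non-null. Thus $(T\cup P_2,T',P_3,P_4)$ has four non-null parts, and exactly one of the three ways of pairing them gives null sets. In a Fano partition all three do, and for the ternary vector $(1,1,-1,-1)$ two do. So no part of a Fano partition splits into two non-null sets.

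Moving a null set from one part to another gives a new Fano partition. Suppose that $A,B\subseteq P_i$ are disjoint and that $A$, $B$, and $A\cup B$ are non-null. Then $P_i-(A\cup B)$ is null, and moving it contradicts the previous paragraph. Hence the indicator $f$ of non-null sets is additive modulo~$2$ on subsets of each $P_i$. For any $S$, each $S\cap P_i$ is null or differs from $P_i$ by a null set, so $f(S)\equiv\sum_if(S\cap P_i)$. Thus $f$ is additive, and the claim follows.
\end{proof}

Suppose $e$ has a Fano partition and some $e'$ is not represented over $\GF(2)$. Let $T$ be the support of the binary vector for $e$, and $T'$ the support of the ternary vector for $e'$. Then $|T|\ge4$ and $|T'|\ge3$. So there are three disjoint sets, each containing exactly one vertex of $T$ and exactly one of $T'$. With the rest of $V$ they form a Fano partition for $e$. In the resulting copy of $F_7$, the element $e'$ is an eighth point, contradicting (P2).

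So all elements are represented over a single field $\F\in\{\GF(2),\GF(3)\}$. Let $N$ be the matroid of these vectors. We show by induction on $|V|\ge3$ that $M=N$. If $|V|=3$, the null sets determine the position of each element, since a line has at most four points. Let $|V|\ge4$. Then every hyperplane of $N$ contains an edge, because a linear functional takes equal values on two unit vectors. By induction, $M$ and $N$ have the same bases among the sets that contain an edge.

Let $Z$ be a basis of $M$ but not of $N$. Choose an edge $a$ in a hyperplane of $N$ that contains $Z$. Some $(Z-z)\cup a$ is a basis of $M$, but it is not a basis of $N$, a contradiction. Now let $Z$ be a basis of $N$ but not of $M$. Choose $z\in Z$ with $z\in\cl_M(Z-z)$, and an edge $a\in\cl_N(Z-z)$. Some $(Z-z')\cup a$ is a basis of $N$, hence of $M$. Then $(Z-z)\cup a$ is a basis of $M$ but not of $N$, again a contradiction.
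\end{proof}

\begin{corollary}\label{cor:parts}
Let $K$ be a clique restriction of $M\in\cM$, and suppose $r(L\cup K)-r(L)\le q$. Then the spanning subgraph with edge set $K\cap\cl(L)$ has at most $3^q$ components.
\end{corollary}

\begin{proof}
Let $I\subseteq L$ be a basis of $L-K$ in $M/K$. Then $K$ is a spanning clique of $(M|(K\cup L))/I$. In a standard representation of this matroid, the span of $L-I$ has codimension at most $q$. The unit vectors lie in at most $3^q$ of its cosets, and two in the same coset give an edge of $\cl(L)$.
\end{proof}

\section{Rerouting through a clique}\label{sec:reroute}

In Sections \ref{sec:reroute}--\ref{sec:combine}, minors are labeled: a minor $N$ with ground set $Q$ is always to be found on the same set $Q$. Note that $(M/L)|Q$ is unchanged if we add to $L$ an element of $\cl(L)$, or an element outside $\cl(L\cup Q)$.

In this section $M\in\cM$ has a minor $N$ with ground set $Q$, where $|Q|\le q$. In the two lemmas, $K$ is a clique restriction of $M$ disjoint from $Q$, and $W=E(M)-(K\cup Q)$. A set $X\subseteq W$ is \emph{feasible} if $(M/(X\cup A))|Q=N$ for some $A\subseteq K$. Put
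\[c(q)=3^{3^q+2q+1}+1.\]
The results here are analogous to the use of a large clique minor to reroute paths in a graph \cite{RS95}.

\begin{lemma}\label{lem:flip}
If $X$ is feasible and $\lambda(K)\ge c(q)$, then there is an element $e\in W$ such that $X'=X\triangle\{e\}$ is feasible and $X\subseteq\cl(K\cup X')$.
\end{lemma}

\begin{proof}
Choose $A\subseteq K$ maximal with $(M/(X\cup A))|Q=N$, and let $L=X\cup A$. Then $A=K\cap\cl(L)$ and $K\subseteq\cl(L\cup Q)$. By Corollary~\ref{cor:parts}, $A$ consists of at most $3^q$ complete graphs partitioning the vertex set.

If some $x\in X$ lies in $\cl(L-x)$, take $e=x$. Otherwise $X$ is skew to $A$, so $\sqcap(X,K)\le r(K)-r(A)<3^q$. If some $y\in W$ lies outside $\cl(K\cup X\cup Q)$, take $e=y$. Otherwise $X\cup Q$ contains a basis $I$ of $M/K$. By Theorem~\ref{thm:span}, $M/I$ has a standard representation over a field $\F$ with $|\F|\le3$. Let $U$ be the span of $(X\cup Q)-I$. Then $\dim U=\sqcap(X\cup Q,K)\le3^q+q$, and
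\begin{equation}\label{eq:meet}
\sqcap_M(A',X\cup Q)=\dim(\langle A'\rangle\cap U)\qquad\text{for all }A'\subseteq K.
\end{equation}

Say that two vertices have the same \emph{type} if they lie in the same component of $A$ and every vector of $U$ takes the same value on them. There are at most $3^{3^q+2q}$ types. The vectors that are constant on each type of size at least four therefore form a space of dimension less than $c(q)$. The elements of $M/I$ outside $K$ span a space of dimension $\lambda(K)$. So some $y\in W-X$ takes different values on two vertices $a,b$ of a type of size at least four.

Add the same $|\F|-1$ further vertices of this type to each of $a$ and $b$. One of the two resulting sets, $Z$ say, has $y(Z)\ne0$, while $u(Z)=0$ for all $u\in U$. Obtain $A'$ from $A$ by removing the edges with exactly one end in $Z$. Then $\langle A'\rangle=\{v\in\langle A\rangle:v(Z)=0\}$. By \eqref{eq:meet}, $M/A'$ and $M/A$ have the same rank on $X\cup Q$, so they have the same restriction to it. Hence $(M/(X\cup A'))|Q=N$. Moreover $y\notin\cl(A'\cup X\cup Q)$, so we can take $e=y$.
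\end{proof}

\begin{lemma}\label{lem:reroute}
If $X$ is feasible and $F\subseteq W$ satisfies $\kappa(K,F)\ge c(q)$, then there is a feasible set $X'$ with $X'\cap F\ne X\cap F$ and $X\subseteq\cl(K\cup X')$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Take $e$ from Lemma~\ref{lem:flip}. If $e\in F$ we are done, so assume not, and put $X_0=X-e$. Both $X_0$ and $X_0\cup e$ are feasible, and each of them, together with $K$, spans $X$. If $\kappa_{M\del e}(K,F)\ge c(q)$, apply induction to $X_0$ in $M\del e$. Otherwise $e\notin\cl(K)$, so $K$ is a clique restriction of $M/e$, and $\kappa_{M/e}(K,F)\ge c(q)$ by (P5). Apply induction to $X_0$ in $M/e$, and add $e$ to the resulting set.
\end{proof}

\begin{corollary}\label{cor:flex}
Suppose that $K\subseteq E(M)-Q$, and that $M|K$ or $M^*|K$ is a clique with more than $3^q(t+3)$ vertices. Let $F$ be disjoint from $K\cup Q$, with $\kappa(K,F)\ge c(q)$. Then, for some $f\in F$, each of $M\del f$ and $M/f$ has a minor $N\oplus R$ with $|E(R)|>t$.
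\end{corollary}

\begin{proof}
By duality assume that $M|K$ is a clique. Lemma~\ref{lem:reroute} gives two feasible sets and an element $f\in F$ lying in exactly one of them. For either set $X$, choose $A$ as in the proof of Lemma~\ref{lem:flip}. Some component of $A$ has at least $t+4$ vertices, so $A$ has nullity greater than $t$. Contract $X$ and a basis of $A$, and delete all other elements outside $A\cup Q$. This leaves $N$ together with more than $t$ loops.
\end{proof}

\section{Creating bigger cliques}\label{sec:bigger}

Geelen and Whittle \cite{GW03} proved that for every $n$ there is an integer $\alpha\ge1$ such that a matroid with no $U_{2,5}$- or $M(K_n)$-minor has at most $\alpha r$ points, where $r$ is its rank. Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite{DHKMU} combined this with Haussler's packing lemma \cite{Hau95} to find cliques or cocliques in representable matroids of large girth. We follow their plan. Since our matroids have no coordinates, we adapt the proof of the packing lemma.

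\begin{lemma}\label{lem:cube}
For every $n$ there is a constant $\beta$ with the following property. Let $M$ have no $U_{2,5}$- or $M(K_n)$-minor, let $S$ be independent, and let $W\subseteq E(M)-\cl(S)$. Then
\[d(M,S,W):=\sum_{b\in S}\bigl(\varepsilon_M(W)-\varepsilon_{M/b}(W)\bigr)\le\beta\,\varepsilon_M(W).\]
\end{lemma}

\begin{proof}
A \emph{$j$-cube} consists of disjoint sets $S_1,S_2\subseteq S$ with $|S_1|=j$, and $2^j$ elements of $W$ that are distinct points in $M/S_2$ but all parallel in $M/(S_1\cup S_2)$. There is no $j$-cube when $2^j>\alpha(j+1)$. Put $\beta_1=0$ and $\beta_j=1+6\beta_{j-1}$. We show, by induction on $j$ and then on $|S|$, that $d(M,S,W)\le\beta_j\varepsilon_M(W)$ if there is no $j$-cube. The cases $j=1$ and $S=\emptyset$ are clear.

Fix $b\in S$ and let $\delta=\varepsilon_M(W)-\varepsilon_{M/b}(W)$. Call a line through $b$ \emph{long} if it contains at least two points of $W$. Let $W_b$ be the part of $W$ on long lines, so that $\varepsilon_{M/b}(W_b)\le\delta$. We claim that
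\begin{equation}\label{eq:cube}
d(M,S,W)\le\delta+d(M/b,S-b,W)+6\,d(M/b,S-b,W_b).
\end{equation}
Fix $b'\in S-b$ and a plane through $b$ and $b'$ that meets $W$. Suppose it contains $p$ points of $W$, lying on $p_b$ lines through $b$ and on $p_{b'}$ lines through $b'$. Let $m$ of the lines through $b$ be long. The plane contributes $p-p_{b'}$ to the left of \eqref{eq:cube}, and $p_b-1+6\max(m-1,0)$ to the right. Since $p_{b'}\le3$ and $p\le3p_{b'}$, we have $p-p_{b'}\le6$, which suffices if $m\ge2$. If $m\le1$, some line through $b$ has $p-p_b+1$ points of $W$. These lie on different lines through $b'$, so $p-p_{b'}\le p_b-1$. This proves \eqref{eq:cube}.

A $j$-cube for $(M/b,S-b,W)$ gives one for $(M,S,W)$, by adding $b$ to $S_2$. So does a $(j-1)$-cube for $(M/b,S-b,W_b)$, by adding $b$ to $S_1$ and taking two points from each long line. Hence the right side of \eqref{eq:cube} is at most $\delta+\beta_j(\varepsilon_M(W)-\delta)+6\beta_{j-1}\delta=\beta_j\varepsilon_M(W)$.
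\end{proof}

\begin{lemma}\label{lem:girth}
For every $n$ there is an integer $\gamma$ such that, if $M$ is non-empty and has no $U_{2,5}$-minor, $|E(M)|\ge3r(M)/2$, and $M$ has girth at least $\gamma$, then $M$ has an $M(K_n)$-minor.
\end{lemma}

\begin{proof}
Suppose not, with $\gamma$ large. Let $B$ be a basis, let $r=|B|\ge\gamma-1$, and let $a=\lfloor r/(16\alpha)\rfloor\ge r/(32\alpha)$. A random $a$-subset of $B$ misses a given fundamental circuit with probability at most $(1-a/r)^{\gamma-1}\le1/2$. So there is a set $B_0\subseteq B$ of size $r-a$ for which $V=E(M)-(B\cup\cl(B_0))$ has size at least $r/4$.

For $S\subseteq B_0$, let $\pi(S)$ be the partition of $V$ into parallel classes of $M_S=M/(B_0-S)$. If $|S|\le a$, it has at most $2a\alpha\le|V|/2$ classes. For $b\in B_0-S$ and $P\in\pi(S)$, let $\mu(P,b)$ be the number of elements of $P$ outside a largest class of $\pi(S\cup b)$ contained in $P$. Put $\mu(S,b)=\sum_P\mu(P,b)$.

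Let $|S|=a$. For each $i\ge1$, apply Lemma~\ref{lem:cube} in $M_S$ to the union of the classes of $\pi(S)$ of size at least $i$. Summing over $i$ gives $\sum_{b\in S}\mu(S-b,b)\le\beta|V|$. Hence the average of $\mu(S,b)$, over all $S$ of size $a-1$ and all $b\in B_0-S$, is at most $\beta|V|/a$.

Now fix $S$ of size $a-1$. Two elements of a class $P\in\pi(S)$ form a circuit of $M$ with at least $\gamma-2$ elements $b$ of $B_0-S$, and for each such $b$ they are separated in $\pi(S\cup b)$. A given $b$ separates at most $|P|\mu(P,b)$ pairs from $P$. Thus $\sum_b\mu(P,b)\ge(\gamma-2)(|P|-1)/2$, and so $\sum_b\mu(S,b)\ge(\gamma-2)|V|/4$. Comparing the two bounds gives $\gamma-2\le4\beta r/a\le128\alpha\beta$, a contradiction.
\end{proof}

We say that $M$ is \emph{$(g,t)$-sparse} if $\lambda(S)\ge|S|-t$ whenever $|S|\le g$. This property is self-dual, and a $k$-connected matroid is $(k-1,0)$-sparse.

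\begin{corollary}\label{cor:clique}
For all $n$ and $t$ there is an integer $g$ such that every $(g,t)$-sparse $M\in\cM$ with more than $t$ elements has a clique or coclique on $n$ vertices as a minor.
\end{corollary}

\begin{proof}
Let $g=(t+1)\gamma+4t$. As $\lambda(E(M))=0$, we have $|E(M)|>g$. By duality assume $|E(M)|\ge2r(M)$. While there is a circuit of size less than $\gamma$, delete one of its elements. By (P3) this happens at most $t$ times, and then Lemma~\ref{lem:girth} applies.
\end{proof}

\begin{lemma}\label{lem:grow}
For all $q$, $t$, and $n$ there is an integer $g$ with the following property. If $M\in\cM$ is $(g,t)$-sparse and has a minor $N\oplus R$ with $|E(N)|\le q$ and $|E(R)|>t$, then $M$ has a minor $N\oplus K$, where $K$ is a clique or coclique on $n$ vertices.
\end{lemma}

\begin{proof}
Choose $M/C\del D=N\oplus R$ with $|E(R)|$ maximum, and put $Q=E(N)$ and $L=C\cup E(R)$. Then $(M/L)|Q=N$. If $C'\subseteq L$ and $(M/C')|Q=N$, then $N$ is a direct summand of $(M/C')|(Q\cup(L-C'))$, so $|C'|\ge|C|$. In particular $C$ is independent.

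Let $O'$ be a circuit of $R$, and let $O$ be the circuit of $M$ with $O'\subseteq O\subseteq C\cup O'$. We claim that $|O\cap C|\le3^{q+1}|O'|$. The matroid $M|(C\cup O'\cup Q)$ has nullity at most $q+1$, so by the dual of (P1) it has fewer than $3^{q+1}$ series classes. If the claim fails, one of them contains a set $P\subseteq O\cap C$ with $|P|>|O'|$. Removing one element of $P$ leaves the span of $C\cup O'$ unchanged, and makes the other elements of $P$ coloops of this restriction. Hence $C'=(C\cup O')-P$ satisfies $(M/C')|Q=N$, although $|C'|<|C|$. This proves the claim. Dually, each cocircuit of $R$ extends to a cocircuit of $M$ by adding at most $3^{q+1}$ times as many elements of $D$.

Let $g'$ be given by Corollary~\ref{cor:clique}, and let $S\subseteq E(R)$ with $|S|\le g'$. Extend a fundamental system of circuits of $R|S$, and one of $R^*|S$, as above. The union of these extensions has size at most $g:=2(1+3^{q+1})g'^2$. Its nullities in $M$ and $M^*$ are at least those of $S$ in $R$ and $R^*$. By (P3), $R$ is $(g',t)$-sparse, and Corollary~\ref{cor:clique} applies to $R$.
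\end{proof}

\section{Linking to a clique}\label{sec:link}

Let $K$ be a clique or coclique that is a minor of $M$. Call $S\subseteq E(M)$ \emph{small} if the edges in $S\cap E(K)$ do not form a connected spanning subgraph. The complement of a small set is not small. Hence, if $S$ is small, the graphic rank of $S\cap E(K)$ equals $\lambda_K(S\cap E(K))$, which is at most $\lambda_M(S)$. The same is true when $K$ is a contraction of a clique. Define
\[\rho_K(F)=\min\{\lambda_M(S): F\subseteq S\text{ and $S$ is small}\}.\]
We write $sK_\ell$ for $K_\ell$ with each edge replaced by $s$ parallel edges. The next lemma is modeled on arguments of Geelen and Nelson \cite{GN15}.

\begin{lemma}\label{lem:honest}
For all $m$, $s$, and $\ell>m$, the following holds when $n$ is large. Let $M\in\cM$ have a minor $M/C\del D=N\oplus K$ with $K\cong M(K_n)$, and let $\rho_K(F)=m$. Then there are disjoint sets $J\subseteq(C\cup E(K))-F$ and $R\subseteq E(K)-F$ such that $(M/J)|R\cong M(sK_\ell)$ and $\kappa_{M/J}(R,F)\ge m$.
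\end{lemma}

Note that $N$ is a minor of $M/J'$ for every $J'\subseteq J\cup R$.

\begin{proof}
We shall remove elements one at a time, deleting elements of $D$ and contracting elements of $C\cup E(K)$. Only $s\ell$ edges of $K$ will be contracted. Small sets and $\rho$ always refer to the current minor of $M$ and the current contraction of $K$.

Suppose $\rho(F)=m$. The union of two small sets with $\lambda=m$ has graphic rank at most $2m$, so it is small. By submodularity there is a unique maximal small set $\overline F\supseteq F$ with $\lambda(\overline F)=m$. Removing an element $e\notin\overline F$ preserves $\rho(F)$. Indeed, $\overline F$ stays small. If afterwards some small set $S\supseteq F$ had $\lambda(S)<m$, then beforehand $S\cup e$ would have been small with $\lambda(S\cup e)\le m$, so that $e\in\overline F$.

First remove elements of $(C\cup D)-\overline F$, updating $\overline F$, until there are none. Call the result $M_1$, and let $K^-=E(K)-\overline F$. Then $K^-$ contains a complete graph on $n-2m$ vertices. The remaining elements of $C$ lie in $\overline F$. So $K|K^-$ is a quotient of $M_1|K^-$, and the rank of any set drops by at most $m$ in this quotient.

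Let $b=3^{m+1}+s\ell+2m$. By Ramsey's theorem, $K^-$ contains a $K_{b,b}$ whose $4$-cycles are all dependent, or all independent, in $M_1$. Take a $K_{2,b}$ inside it, and contract in $M_1$ the star at one of its two vertices of degree $b$. The other $b$ edges are non-loops of total rank at most $m+1$, so two of them are parallel. Every circuit of $M_1|K^-$ is a union of cycles of the graph, so some $4$-cycle is dependent. Hence they all are. A double star now spans the $K_{b,b}$ in $M_1$, and therefore $M_1$ and $K$ agree on this $K_{b,b}$.

Finally contract $\ell$ vertex-disjoint stars of the $K_{b,b}$, each with its center on the left and $s$ leaves on the right. At each step the non-loop edges of $\overline F$ meet at most $2m$ vertices, so the next edge can be chosen outside $\overline F$. Let $J$ be the set of all contracted elements, and let $R$ contain $s$ edges of the $K_{b,b}$ between each pair of stars. Let $S\supseteq F$ avoid $R$ in the final minor. If $S$ is small, then $\lambda(S)\ge m$. If not, then $\lambda(S)$ is at least the graphic rank of $R$, which is $\ell-1\ge m$. Restoring the deleted elements cannot decrease $\kappa(R,F)$.
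\end{proof}

Recall that $M$ is vertically $(h+1)$-connected if $\lambda(A)\ge h$ whenever neither $A$ nor its complement is spanning.

\begin{lemma}\label{lem:rho}
Let $M$ be vertically $(h+1)$-connected, with a clique or coclique minor $K$ on at least $h^2+h+2$ vertices. Then $\rho_K(F)\ge\min(r(F),h)$ for all $F$.
\end{lemma}

\begin{proof}
Let $S\supseteq F$ be small, with $\lambda(S)<h$. Then $|S\cap E(K)|\le h^2$, so $r(E-S)\ge h$. If $S$ were spanning we would have $\lambda(S)=r(E-S)\ge h$. So $E-S$ is spanning, and $\lambda(S)=r(S)\ge r(F)$.
\end{proof}

\begin{theorem}\label{thm:one}
If $k$ is large and $M\in\cM$ is $k$-connected, then every loose minor of $M$ is binary or ternary.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:moow} it suffices to consider a loose minor $N$ whose ground set $Q$ has at most $12$ elements. By Lemma~\ref{lem:grow} and duality, we may assume that $M/C\del D=N\oplus K$ for a clique $K$ that is as large as we wish. Extend $C\cup E(K)$ to a maximal set $L\subseteq E(M)-Q$ with $(M/L)|Q=N$. Then $L\cup Q$ is spanning, so $r(M/L)\le12$, and by (P1) boundedly many hyperplanes contain $L$. For each such hyperplane $H$, choose a set $F_H$ of $c(12)$ elements outside $H\cup Q$. Let $F$ be the union of these sets. It has bounded size, so $\rho_K(F)=|F|$ by $k$-connectivity.

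By Lemma~\ref{lem:honest}, there is a set $J\subseteq L$ such that $M'=M/J$ has a clique restriction $K'\subseteq L$ with $\kappa_{M'}(K',F)=|F|$. Hence $\kappa_{M'}(K',F_H)\ge c(12)$ for each $H$. The set $X_0=L-(J\cup K')$ is feasible in $M'$. Choose a feasible set $X$ so that $\cl_{M'}(K'\cup X)$ contains $X_0$ and is maximal. If this flat is not spanning, then $L\cup X$ lies in one of the hyperplanes $H$. Lemma~\ref{lem:reroute}, applied to $F_H$, then contradicts maximality.

So $X$ contains a basis $I$ of $M'/K'$. Now $M'/I$ has $K'$ as a spanning clique and $N$ as a minor. The result follows from Theorem~\ref{thm:span}.
\end{proof}

\section{Combining two minors}\label{sec:combine}

Let $N_1$ and $N_2$ be matroids without loops or coloops, on ground sets $Q_1$ and $Q_2$ of size at most seven. We shall show that if both are loose minors of a highly connected $M\in\cM$, then one loose minor contains both. Fix the constants
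\[c=c(7)+7,\qquad h=2c,\qquad s=3^{4c},\qquad t=hs,\qquad \ell=3^7(t+3)+1.\]
Choose $n\ge h^2+h+2$ large enough for Lemma~\ref{lem:honest}, with this $\ell$, with all $m\le h$, and with multiplicities $1$ and $s$. Then choose $g$ large enough for Lemma~\ref{lem:grow} with parameters $(7,t,n)$, and for Corollary~\ref{cor:clique} with parameters $(n,t+h)$.

Say that $M$ \emph{supports} $N_i$ if it has a minor $N_i\oplus R$ with $|E(R)|>t$. Our plan is to contract elements, keeping both matroids supported, until a loop appears. The first lemma deals with a separation that may arise on the way.

\begin{lemma}\label{lem:sep}
Let $M\in\cM$ be $(g,t)$-sparse and vertically $(h+1)$-connected, with cogirth greater than $t+h$. Suppose that $M$ supports $N_1$ and $N_2$, and has a partition $(A,B)$ into non-spanning sets with $\lambda(A)=h$. Then some loose minor of $M$ has both $N_1$ and $N_2$ as minors.
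\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grow}, $M$ has minors $N_i\oplus K_i$, where each $K_i$ is a clique or coclique on $n$ vertices. Exactly one of $A$ and $B$ is small for $K_i$. We may assume that $B$ is small for $K_1$.

If $A$ is small for $K_2$, put $\mathcal I=\{1\}$ and $(N_0,K_0)=(N_2,K_2)$. Otherwise put $\mathcal I=\{1,2\}$ and let $N_0$ be empty. In this case, note that $M|B$ is $(g,t+h)$-sparse, and that $|B|>t+h$ since $B$ contains a cocircuit. So we can let $K_0$ be a clique or coclique minor of $M|B$ on $n$ vertices. In both cases Lemma~\ref{lem:rho} gives
\[\rho_{K_0}(A)=h\qquad\text{and}\qquad\rho_{K_i}(B)=h\quad(i\in\mathcal I).\]
From now on we use only these equations and $\lambda(A)=h$. We may therefore dualize, and assume that $K_0$ is a clique.

Lemma~\ref{lem:honest} gives $J,R\subseteq B$ with $(M/J)|R\cong M(sK_\ell)$ and $\kappa_{M/J}(R,A)\ge h$. For $i\in\mathcal I$, the same lemma or its dual gives a minor $M_i$ of $M$, obtained by removing elements of $A$, with the following properties. It has $N_i$ as a minor, some $K_i'\subseteq A$ is a clique on $\ell$ vertices in $M_i$ or $M_i^*$, and $\kappa_{M_i}(K_i',B)\ge h$.

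The separation induced by $(A,B)$ still has $\lambda=h$ in $M/J$ and in $M_i$. By (P4), the same holds in $M_i/J$. So $M_i|B=M|B$, and $K_i'$ remains a clique in $M_i/J'$ or its dual, for every $J'\subseteq J$. Moreover,
\begin{equation}\label{eq:link}
\kappa_{M_i/J}(K_i',R)\ge h.
\end{equation}
To see this, let $A_i=A\cap E(M_i)$, and let $Z$ contain $K_i'$ and avoid $R$. In $M_i/J$, (P4) gives $\lambda(Z\cap A_i)\ge h$ and $\lambda(Z\cup A_i)\ge h$. Since $\lambda(A_i)=h$, submodularity gives $\lambda(Z)\ge h$.

Choose $J'\subseteq J$ maximal such that $N_i$ is a minor of $M_i/J'$ for all $i\in\mathcal I$. Let $U_i$ be the set of $e\in B-J'$ for which $N_i$ is not a minor of $M_i/(J'\cup e)$. Then $J-J'\subseteq\bigcup_iU_i$. By Corollary~\ref{cor:flex}, $\kappa(K_i',U_i-Q_i)<c(7)$ in $M_i/J'$. Hence there is a set $S_i\supseteq U_i$, disjoint from $K_i'$, with $\lambda_{M_i/J'}(S_i)<c$.

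By \eqref{eq:link}, $S_i\cap R$ does not span $(M/J)|R$. So $R-S_i$ does, and $S_i\cap R$ has rank less than $c$ in $M/J$. It follows that some parallel class $P$ of $(M/J)|R$ avoids $S=B\cap\bigcup_iS_i$. In $(M|B)/J'$ we have $\lambda(S)<2c$, and $S$ contains $J-J'$. Therefore $r_{M/J'}(P)\le2c$. As $|P|=s$, (P1) gives a pair $\{e,e'\}\subseteq P$ that is parallel in $M/J'$.

Now $e'$ is a loop of $M/(J'\cup e)$. This matroid has $N_i$ as a minor for $i\in\mathcal I$, because $e\notin U_i$. It has $N_0$ as a minor because $J'\cup e\subseteq J\cup R$.
\end{proof}

The next lemma supplies the elements to be contracted. Its proof resembles the residual-code argument for the Griesmer bound.

\begin{lemma}\label{lem:target}
Let $M\in\cM$ be $k$-connected, where $k>3^t(g+3)$. There are an independent set $I$ and disjoint $s$-element sets $P_1,\dots,P_h\subseteq E(M)-I$ such that
\begin{enumerate}[\rm(a)]
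\item $M/I'$ is $(g,t)$-sparse for every $I'\subseteq I$, and
\item in $M/I$, the set $P=P_1\cup\dots\cup P_h$ has rank $h$, and each transversal of $P_1,\dots,P_h$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $M_0\in\cM$ has girth at least $\gamma$, and $O$ is a smallest circuit containing an element $f$. We claim that $M_0/O$ has girth at least $\gamma/3$. Let $Z$ be a circuit of $M_0/O$ that is not a circuit of $M_0$. Then $M_0|(O\cup Z)$ has nullity two. Its series classes are $Z$ and at most three subsets of $O$, and its circuits are their complements. By the choice of $O$, each class that avoids $f$ has size at most $|Z|$. So the circuit avoiding $f$ has size at most $3|Z|$, and the claim follows.

Start with $M$, and do the following for $j=1,\dots,h$. Pick an element $f_j$ of the current matroid. Then, $s$ times, take a smallest circuit $O$ containing $f_j$, pick $p\in O-f_j$, contract $O-\{f_j,p\}$, and delete $p$. Finally contract $f_j$. Let $P_j$ be the set of elements deleted in round $j$, and let $I$ be the set of all contracted elements other than $f_1,\dots,f_h$.

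The cogirth stays at least $k-t\ge3$, so the current matroid is never empty and the required circuits exist. Each of the $t$ steps divides the girth by at most three, and the last step of a round does so even with the contraction of $f_j$ included. Thus $I\cup\{f_1,\dots,f_h\}$ is independent, and the final matroid has girth greater than $g$. Consequently a set of size at most $g$ has nullity at most $|P|=t$ in $M/I'$. It is also coindependent, so (a) holds. In $M/I$, the set $P_j$ lies in the span of $f_1,\dots,f_j$ and avoids the span of $f_1,\dots,f_{j-1}$. This gives (b).
\end{proof}

\begin{theorem}\label{thm:two}
Let $k$ be large, and let $M\in\cM$ be $k$-connected. If $N_1$ and $N_2$ are loose minors of $M$, then some loose minor of $M$ has both $N_1$ and $N_2$ as minors.
\end{theorem}

\begin{proof}
Since $M$ is $(k-1,0)$-sparse, Lemma~\ref{lem:grow} shows that $M$ supports $N_1$ and $N_2$. Take $I$ and $P_1,\dots,P_h$ from Lemma~\ref{lem:target}. Choose $I'\subseteq I$ maximal such that $M'=M/I'$ is vertically $(h+1)$-connected and supports both matroids. Then $M'$ is $(g,t)$-sparse, with cogirth at least $k$. By Lemma~\ref{lem:sep}, we may assume that $M'$ is vertically $(h+2)$-connected. Every single-element contraction of $M'$ is then vertically $(h+1)$-connected.

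Let $U_i$ be the set of elements $e$ such that $M'/e$ does not support $N_i$. We claim that $r_{M'}(U_i)<c$. Otherwise $U_i-Q_i$ contains an independent set $F$ of size $c(7)$. By Lemma~\ref{lem:grow}, $M'$ has a minor $N_i\oplus K$, with $K$ a clique or coclique on $n$ vertices. Lemma~\ref{lem:rho} gives $\rho_K(F)=c(7)$. By Lemma~\ref{lem:honest} or its dual, Corollary~\ref{cor:flex} applies to $N_i$ and $F$ in a minor of $M'$. Hence $M'/f$ supports $N_i$ for some $f\in F$, a contradiction.

So $U=U_1\cup U_2$ has rank less than $h$ in $M'$. By maximality, $I-I'\subseteq U$, and therefore $|I-I'|<h$. Thus $P_1\cup\dots\cup P_h$ has rank less than $2h=4c$ in $M'$. By (P1), each $P_j$ contains a parallel pair $\{e_j,e_j'\}$ of $M'$. The elements $e_1,\dots,e_h$ are independent, so some $e_j$ lies outside $U$. Now $M'/e_j$ has both $N_1$ and $N_2$ as minors, and $e_j'$ is a loop of it.
\end{proof}

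\section{Locating circuit-hyperplanes}\label{sec:locate}

A basis $H$ is \emph{free} if $\emptyset\ne H\ne E$ and $H\cup y$ is a circuit for every $y\notin H$. A free basis can be \emph{tightened}: removing it from the collection of bases gives a matroid in which $H$ is a circuit-hyperplane (see \cite[Section 3]{OT}). Two sets of equal size are \emph{adjacent} if they differ by one exchange. Every set adjacent to a circuit-hyperplane or a free basis is a basis. Relaxing $H$ leaves the other circuit-hyperplanes as they are and creates no new ones. It increases $\lambda$ by one on $H$ and $E-H$, and changes no other value of $\lambda$.

Whenever we write a minor as $M/X\del Y$ in this section, $X$ is independent and $Y$ is coindependent. Its bases are then the sets $Z\subseteq E-(X\cup Y)$ for which $X\cup Z$ is a basis of $M$.

\begin{lemma}\label{lem:relax}
Let $M'$ be obtained from $M$ by relaxing $H$. Every uniform minor of $M$ is a minor of $M'$. If $N$ has rank and corank at least two, then $N$ is a loose minor of $M$ if and only if it is a loose minor of $M'$.
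\end{lemma}

\begin{proof}
The first statement is clear from the description of bases. If corresponding minors of $M$ and $M'$ differ, they differ only on the set $H-X$, and all sets adjacent to $H-X$ are bases of both. But in $N\oplus U_{0,1}$, every set of size $r(N)$ is adjacent to a set containing the loop. The case of a coloop is dual.
\end{proof}

For the rest of this section, $M\in\cM$ has girth and cogirth greater than $121$. An element is \emph{repeated} if it lies in a parallel pair. By (P1), in a contraction of $M$ of rank at most five, every cocircuit contains a repeated element.

\begin{lemma}\label{lem:binary}
If $U_{2,4}$ is not a loose minor of $M$, then $M$ is obtained from a binary matroid by relaxing a set of circuit-hyperplanes.
\end{lemma}

\begin{proof}
We first show that $M$ has no $R_6$-minor, where $R_6$ consists of two disjoint triangles in rank three. Suppose $R_6$ is a spanning restriction of $M_1=M/X$. Then $M_1$ has no four-point line, and $M_1/y$ is binary for every repeated element $y$. So such a $y$ lies on neither of the two lines of $R_6$. It lies on exactly three lines of $M_1$, each containing a point of each triangle. The repeated elements span $M_1$, and a second repeated point would be a fourth point on one of these three lines. This is a contradiction.

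Now let $M/X\del Y\cong U_{2,4}$, with ground set $Q$. Each element of $Y$ is parallel in $M/X$ to an element of $Q$. Let $Q_Y$ be the set of elements of $Q$ that arise in this way. Define $Q_X$ dually, using series pairs in $M\del Y$. Since $Q$ contains no circuit or cocircuit of $M$, both sets have size at least two.

Suppose $i\in Q_X\cap Q_Y$, witnessed by $x\in X$ and $y\in Y$. In the rank-three matroid $M/(X-x)\del(Y-y)$, the set $Q-i$ is a triangle and $\{x,i,y\}$ has rank two. If $y$ is parallel to $i$, then contracting $i$ leaves $U_{2,4}\oplus U_{0,1}$. Otherwise $\{x,i,y\}$ is a triangle, and this matroid is $R_6$ or has a four-point line. Each case is impossible. So $Q_X$ and $Q_Y$ partition $Q$ into pairs.

We claim that $H=X\cup Q_X$ is a free basis. Let $y\notin H$. If $y\in Y$, exchange it with the element of $Q_Y$ parallel to it. This gives a $U_{2,4}$-minor with the same sets $X$ and $Q_X$, so we may assume that $y\in Q_Y$. The circuit in $H\cup y$ contains $Q_X$. Each element of $X$ is in series in $M\del Y$ with an element of $Q_X$, so the circuit contains $X$ too. This proves the claim.

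No two free bases $H$ and $H'$ are adjacent. Otherwise, contract all but one element of $H\cap H'$. The three remaining elements of $H\cup H'$ are then non-repeated points of a line with at most four points, so they contain a cocircuit. We can therefore tighten all free bases of $M$, one after another. By the claim, the resulting matroid has no $U_{2,4}$-minor, so it is binary.
\end{proof}

In the next three lemmas we assume that \emph{neither $F_7$ nor $F_7^*$ is a loose minor of $M$}.

\begin{lemma}\label{lem:twosum}
If a minor of $M$ is neither binary nor ternary, then it has an $\AG(3,2)'$- or $T_{12}'$-minor.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:moow} and duality, it suffices to exclude $U_{2,4}\oplus_2F_7$. Suppose it is a spanning restriction of $M_1=M/X$. It consists of a copy $G$ of $M(K_4)$ and a triangle $\{a_1,a_2,a_3\}$. Choose a repeated element $y$ outside the plane spanned by $G$.

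Suppose $y$ is not on the line of the triangle. Each $M_1/a_i$ simplifies to $F_7$, by (P2), so $y$ is collinear with $a_i$ and some $g_i\in G$. The elements $g_1,g_2,g_3$ are distinct and lie in the plane spanned by $a_1,a_2,y$. Then $g_1,g_2,g_3,a_2$ are four collinear points of $M_1/a_1$, which is impossible. So $y$ is on the line of the triangle. Now $M_1/y$ has an $F_7$-restriction and a loop, a contradiction.
\end{proof}

Let $H$ be a circuit-hyperplane of a matroid $M_0\in\cM$. A triple $T\subseteq H$ is \emph{Fano} if $M_0/(H-T)$ simplifies to $F_7$. A pair $T\subseteq H$ is \emph{bad} if the rank-two matroid $M_0/(H-T)$ has four points. No Fano triple contains a bad pair.

Let $N$ be $\AG(3,2)'$ or $T_{12}'$. The complement $H_0$ of the relaxed set is a circuit-hyperplane of $N$. Both matroids are self-dual, by an isomorphism that exchanges $H_0$ with its complement. We need the following fact.
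\begin{quote}
$(*)$ There is a family of Fano triples in $H_0$ that covers each pair exactly twice. It has four members for $\AG(3,2)'$, and ten for $T_{12}'$.
\end{quote}
For $\AG(3,2)'$, take all triples. The matroid $T_{12}$ (see the appendix of \cite{Oxl11}) is represented over $\GF(2)$ by a basis $x_0,\dots,x_5$ and the vectors $y_i=x_{i-1}+x_i+x_{i+1}$, with indices modulo six. We may take $H_0$ to consist of the elements with even index. Adding $x_1$ to the other five elements of odd index gives
\[x_0+x_2,\quad x_2+y_2,\quad y_2+x_4,\quad x_4+y_0,\quad y_0+x_0.\]
These are the edges of a pentagon on $H_0-y_4$. Let $T$ consist of an edge of the pentagon together with either $y_4$ or the opposite vertex. Modulo the span of $H_0-T$, that edge and its two neighbors give all three non-zero vectors of the line $T$. So $T$ is Fano, and these ten triples satisfy $(*)$.

\begin{lemma}\label{lem:ch}
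If $M/X\del Y=N$, with $N$ and $H_0$ as above, then $X\cup H_0$ is a circuit-hyperplane of $M$.
\end{lemma}

\begin{proof}
The set $X\cup H_0$ has nullity one and rank $r(M)-1$. It suffices to show that it is closed, for then the dual statement shows that it is a union of circuits. Suppose $y\in Y$ is spanned by $H_0$ in $M/X$. Then $y$ is not a loop, since $F_7$ is not a loose minor. The series classes of $(M/X)|(H_0\cup y)$ other than $\{y\}$ partition $H_0$.

Let $T$ be one of the triples in $(*)$, and contract $X\cup(H_0-T)$. If $T$ lies in one class, then $y$ becomes a loop. If $T$ meets three classes, then $y$ becomes a fourth point on a line of $F_7$. Both are impossible. So each triple contains exactly one pair that lies in a single class. By $(*)$, the number of such pairs is two for $\AG(3,2)'$ and five for $T_{12}'$. No partition of a six-element set has exactly five such pairs.

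Hence $N=\AG(3,2)'$, and there are two classes $A_1,A_2$ of size two, each of which spans $y$. The relaxed set splits into pairs $B_1,B_2$ such that every $A_i\cup B_j$ is a plane of $N$. The element $y$ lies in the span of both planes through $B_j$, so it lies in the span of $B_j$. But $B_1\cup B_2$ is independent and $y$ is not a loop. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ternary}
If $M$ is neither binary nor ternary, then $M$ has a circuit-hyperplane whose relaxation is in $\cM$.
\end{lemma}

\begin{proof}
We begin with a claim.

\begin{claim}\label{clm:bad}
No circuit-hyperplane of $M$ contains both a Fano triple and a bad pair.
\end{claim}

\begin{proof}
Suppose otherwise. Choose a circuit-hyperplane $H$, a Fano triple $T$, and a bad pair $T'$ so that $H'=T\cup T'$ is as small as possible. Then $|H'|\in\{4,5\}$. Let $M_1=M/(H-H')$, which has rank $|H'|$. Repeated elements will be those of $M_1$. No circuit-hyperplane of $M_1$ contains a repeated element.

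The set $E(M)-H$ splits into four parallel classes of $M/(H-T)$. Any two of these classes form a cocircuit with two elements of $T$. So at most one of the four has no repeated element. Similarly, $E(M)-H$ splits into three parallel classes of $M/(H-T')$, of which at most one has no repeated element. Choose an element from each of the four classes. Then add at most two elements, so that each of the three classes is also met. Always choose a repeated element if possible. Together with $H'$, we obtain a spanning restriction of $M_1$ that has at most $11$ elements and is neither binary nor ternary. At most two of its elements outside $H'$ are not repeated.

By Lemma~\ref{lem:twosum}, this restriction has an $\AG(3,2)'$-minor. Lemma~\ref{lem:ch} gives a circuit-hyperplane $H_1=(H-H')\cup H_1'$ of $M$, with $H_1'$ contained in the restriction. Moreover, $H_1'$ contains a four-element set $H_0$, all of whose triples are Fano for $H_1$. No element of $H_1'$ is repeated, so $|H_1-H|\le2$.

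If $H_1=H$, then $H_1'$ contains the bad pair $T'$. Otherwise $|H_1-H|=2$, as circuit-hyperplanes are not adjacent. Then $H-H_1$ and $H_1-H$ are points of $M/(H\cap H_1)$. There must be two further points, since $M$ has no cocircuit of size at most four. So $H_1-H$ is a bad pair of $H_1$. In both cases $H_1'$ contains a bad pair of $H_1$. Since $|H_1'|=|H'|\le|H_0|+1$, the union of this pair with a suitable triple of $H_0$ has fewer than $|H'|$ elements. This contradicts our choice.
\end{proof}

By Lemmas~\ref{lem:twosum} and~\ref{lem:ch}, $M$ has a circuit-hyperplane $H$ that contains a Fano triple, and such that $E(M)-H$ contains a Fano triple in $M^*$. Let $M'$ be the relaxation. Suppose $M'/X\del Y\cong U_{2,5}$. As $M\in\cM$, we must have $H=X\cup T'$ for a pair $T'$ of elements of this minor. Then $T'$ is bad, contradicting Claim~\ref{clm:bad}. Dually, $M'$ has no $U_{3,5}$-minor.
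\end{proof}

\section{Infinite families}\label{sec:families}

By Lemma~\ref{lem:relax}, a matroid that satisfies (i) in Theorem~\ref{thm:main} does not have $U_{2,4}$ as a loose minor. Likewise, one that satisfies (ii) does not have $F_7$ as a loose minor.

\begin{proof}[Proof of Proposition {\rm\ref{prop:second}}]
Let $A$ be a random $r\times r$ matrix over $\GF(3)$ with independent entries $\pm1$, and let $T$ be the matroid of $[I\ A]$. The columns of $I$ form a free basis. Tighten it to obtain $M$. Then $M$ satisfies (ii), and $M\in\cM$ by Lemma~\ref{lem:relax}.

Take $a\ge1$ rows of $A$, and discard at most $\min(\max(a,k),r/2)$ columns. If what remains has rank less than $\min(a,k)$, then at least $a/k$ of its rows lie in the span of fewer than $k$ other rows. The probability that this happens for some choice is at most
\[\sum_{a\ge1}(r+1)^{2a+2k}\bigl(3^k2^{-r/2}\bigr)^{a/k},\]
which tends to zero as $r$ grows. The same holds for the transpose. The value $\lambda_T(S)$ is the sum of the ranks of the two off-diagonal blocks of $A$ determined by $S$. So, with high probability, $\lambda_T(S)\ge\min(|S|,k)$ whenever $|S|\le r$. Then $M$ is $k$-connected.

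With high probability, every sign pattern occurs at least twice on the first four rows of $A$. Three of these rows give an $F_7^-$-minor of $T$, which becomes $F_7$ in $M$. So $M$ is not ternary. On all four rows, contracting a column of ones leaves $F_7^-$ and a loop. Thus $U_{2,4}$ is a loose minor of $T$, and hence of $M$. So $M$ does not satisfy (i).
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:torus}}]
Let $\Sigma$ be the set of primitive vectors $(x,y)\in\mathbb Z^2$ such that either $xy>0$ and $2\mid x+y$, or $xy<0$ and $3\mid x+y$. Let $a,b$ be a basis of $\mathbb Z^2$. We claim that
\begin{quote}
$(**)$ at most one of $a,b$ is in $\Sigma$, and at least one of $a,b,a+b,a-b$ is in $\Sigma$.
\end{quote}
A vector with $xy>0$ and a vector with $xy<0$ never form a basis. Nor do two vectors that satisfy the same congruence. This gives the first statement. It also shows that all four vectors have $xy\ge0$, or all have $xy\le0$, unless $a$ and $b$ lie on the axes. In that exceptional case $\pm(1,1)$ is among them. In the other cases one of the four satisfies the relevant congruence, and it does not lie on an axis. This proves $(**)$.

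Let $G$ be a graph embedded in the torus. Call a cycle \emph{balanced} if its homology class is zero or belongs to $\Sigma$. Two cycles of a theta subgraph have intersection number $0$ or $\pm1$. So either one of its three cycles has class zero and the other two have the same class up to sign, or any two of the three classes form a basis. By $(**)$, no theta subgraph has exactly two balanced cycles. The lift matroid $L(G)$ is therefore defined \cite{Zas91}. The rank of a set in $L(G)$ is its graphic rank, plus one if it contains an unbalanced cycle. Each minor of $L(G)$ is graphic, or equals $L(G')$ for an embedded minor $G'$ of $G$.

Suppose $L(G')$ is $U_{2,5}$ or $U_{3,5}$. In the first case, $G'$ has four parallel edges with no balanced cycle among them. In the second, $G'$ is a triangle with two doubled edges and no balanced cycle, and contracting the single edge gives the same configuration. Relative to one of the four edges, the classes of the edges are four points of $\mathbb Z^2$, any three of which span a triangle of area $1/2$. These points form a parallelogram. So the cycles include the classes $a,b,a\pm b$ for some basis $a,b$, contradicting $(**)$. Hence $L(G)\in\cM$.

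Let $G$ be the $n\times n$ toroidal grid, with $n$ large. It is $4$-connected and has girth four, so $M(G)$ is $4$-connected. Let $(A,B)$ be a partition of its edges. If either side contains an unbalanced cycle, then $\lambda_{L(G)}(A)\ge\lambda_{M(G)}(A)$. Otherwise each of the $n$ disjoint rows, being unbalanced, meets both sides, and so $\lambda_{L(G)}(A)\ge n-1$. Thus $L(G)$ is $4$-connected.

Finally, embed a triangle with all three edges doubled so that its digons have class $(1,0)$, and its triangles have classes $(j,1),\dots,(j+3,1)$. Add a loop of class $(1,0)$ and a contractible loop. The lift matroid is $F_7\oplus U_{0,1}$ when $j=0$. When $j=-4$ it is $P_7\oplus U_{0,1}$, and $P_7$ is not binary. Up to isotopy, every fixed graph in the torus is an embedded minor of all sufficiently fine grids. So both $F_7$ and $U_{2,4}$ are loose minors of $L(G)$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

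\begin{proof}[Proof of Theorem {\rm\ref{thm:loose}}]
Suppose $M$ has a non-binary loose minor and a non-ternary loose minor. Then $U_{2,4}$ is a loose minor, and so is one of $F_7$ and $F_7^*$. By Theorem~\ref{thm:two}, some loose minor of $M$ is neither binary nor ternary. This contradicts Theorem~\ref{thm:one}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $k>121$ be large enough for Theorem~\ref{thm:loose}, and let $M$ be $k$-connected.

Suppose $M\in\cM$. If $U_{2,4}$ is not a loose minor of $M$, then (i) holds by Lemma~\ref{lem:binary}. Otherwise, relax circuit-hyperplanes one at a time, for as long as this can be done without leaving $\cM$. The resulting matroid $M'$ is $k$-connected, and by Lemma~\ref{lem:relax} it has $U_{2,4}$ as a loose minor. By Theorem~\ref{thm:loose}, neither $F_7$ nor $F_7^*$ is a loose minor of $M'$. As $M'$ is not binary, Lemma~\ref{lem:ternary} shows that it is ternary. So (ii) holds.

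Conversely, if (ii) holds, then $M\in\cM$ by Lemma~\ref{lem:relax}. Suppose that (i) holds, with binary matroid $B$, and that $M/X\del Y\cong U_{2,5}$, where $X$ is independent and $Y$ is coindependent. The dependent pairs of $B/X\del Y$ come from relaxed circuit-hyperplanes, so they are pairwise disjoint. There are at least two of them, because $B$ is binary. Thus $B$ has two circuits whose symmetric difference has size four, and hence a circuit of size at most four. This is also a circuit of $M$, contradicting $k$-connectivity. So $M$ has no $U_{2,5}$-minor, and by duality it has no $U_{3,5}$-minor.
\end{proof}

Our value of $k$ is computable but very large, whereas Proposition~\ref{prop:torus} shows only that $k\ge5$. The toroidal examples have four-element circuits, and we do not know whether $5$-connectivity is enough. We also leave open whether the theorem holds under high vertical connectivity, since Lemmas~\ref{lem:grow} and~\ref{lem:target} rely on the scarcity of small circuits.

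\end{document}
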